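\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\SPS}{SPS}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bTH}{\mathbf{TH}}

\title[Invariants of ``tears of the heart'']{Numerical invariants of the polycycle ``tears of the heart'': a proof by counting turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goncharuk and Kudryashov showed that generic three-parameter unfoldings of the polycycle ``tears of the heart'' can have any number of numerical invariants.

We give a short self-contained proof of their theorem. The invariants are expressed through the numbers of turns that separatrices make around the broken polycycle. Their invariance then follows from a \(C^0\) estimate on the Poincar\'e map, with no use of sparkling saddle connections or of equidistribution.
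\end{abstract}
\maketitle

\section{Introduction}
Structural stability is a generic property of vector fields on the two-sphere~\cite{AP,P}. Arnold~\cite[Sec.~I.3.2.8]{AAIS} expected the same of finite-parameter families. Ilyashenko, Kudryashov and Schurov~\cite{IKS} found an obstruction: three-parameter unfoldings of the polycycle ``tears of the heart'' have a numerical invariant~\(\varphi\) of moderate equivalence. Goncharuk and Kudryashov~\cite{GK} then showed that if \(N\) separatrices wind onto this polycycle, there are generically \(N\) invariants.

The proof in~\cite{GK} follows the parameter values at which sparkling saddle connections occur. It takes from~\cite{IKS} the existence, uniqueness and ordering of these values, estimates on both partial derivatives of the Poincar\'e map, and the invariance of~\(\varphi\). It then estimates the derivatives of long iterates, and concludes with the equidistribution of circle rotations. Ilyashenko, Minkov and Shilin~\cite{IMS} work with the same sequences of parameter values, which they compare as perturbed arithmetic progressions. Using normal forms, they get finer asymptotics for \(C^\infty\) families with irrational characteristic numbers. They also rely on~\cite{IKS} for the existence and monotonicity of the sequences.

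Our purpose is to prove the theorem of~\cite{GK}, for \(C^3\) families and including the rational case, without these ingredients. We count the turns of the winding separatrices at \emph{every} parameter value. An equivalence preserves these numbers because it induces monotone maps of cross-sections, and their asymptotics come from one telescoping sum.

Several ideas are borrowed. The number of turns was used as a function of the parameter by Goncharuk, Kudryashov and Solodovnikov~\cite[Sec.~2]{GKS}, who derive its invariance, and its value up to \(O(1)\), from the results of~\cite{IKS} on sparkling connections. The one-parameter subfamily, and the remark that the exponent of the Poincar\'e map may be frozen, come from~\cite{IKS}. The limit formula for the rectifying chart is in~\cite{GK}, and the telescoping argument is the classical one behind the B\"ottcher coordinate and Tate's canonical height. The group \(\Z+\varphi\Z\) plays the same role as its counterpart in~\cite{IMS}. What we add are direct proofs of Lemmas~\ref{lem:turns} and~\ref{lem:induced}, and the formula of Corollary~\ref{cor:recover}.

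\section{Preliminaries}
Let \(\Vect(S^2)\) be the Banach space of \(C^3\) vector fields on the sphere. A \emph{local family}, or an \emph{unfolding} of \(v_0\), is a germ \(V=\{v_\alpha\}\), \(\alpha\in(\R^k,0)\), with \(v_\alpha(x)\) of class \(C^3\) in \((\alpha,x)\). A saddle with eigenvalues \(\lambda_-<0<\lambda_+\) has \emph{characteristic number} \(|\lambda_-|/\lambda_+\). The singular points, cycles and separatrices of \(v\) together form the set \(\SPS(v)\).

\begin{definition}[\cite{IKS,GK}]
Let \(V\), \(\tilde V\) be local families whose singular points are hyperbolic. A \emph{moderate equivalence} between them is a map \(H(\alpha,x)=(h(\alpha),H_\alpha(x))\), defined for small \(\alpha\), with three properties.
\begin{itemize}
\item The map \(h\) is a local homeomorphism of the bases, and \(h(0)=0\).
\item Each \(H_\alpha\) is a homeomorphism of \(S^2\) taking oriented orbits of \(v_\alpha\) to oriented orbits of \(\tilde v_{h(\alpha)}\).
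\item The maps \(H\) and \(H^{-1}\) are continuous at all points of \(\{0\}\times\SPS(v_0)\) and \(\{0\}\times\SPS(\tilde v_0)\), respectively.
\end{itemize}
\end{definition}

Besides basic ODE theory, we use two classical results.

\emph{The stable manifold theorem.} In a \(C^3\) family, the local stable and unstable manifolds of a hyperbolic saddle are graphs of functions that are \(C^3\) jointly in the point and the parameter. The proof by the implicit function theorem~\cite{Ir70,Ir72} allows a parameter in a Banach space; we need this only in Section~\ref{sec:manifold}. In particular, an arc of a separatrix of \(v_0\) that joins its saddle to a point \(P\) of a cross-section persists for small \(\alpha\). We call its endpoint \(P(\alpha)\) on that cross-section the \emph{continuation} of~\(P\).

\emph{Poincar\'e--Bendixson theory.} An orbit on \(S^2\) meets a cross-section in a monotone sequence of points, and its limit set meets the cross-section at most once. If all singular points are hyperbolic, a limit set is a singular point, a cycle, or a union of saddles and saddle connections.

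\section{Main Theorem}
\subsection{Existence statement}
Here is the theorem of Goncharuk and Kudryashov. The fields are only finitely smooth, and we take ``smooth'' in their statement to mean~\(C^1\).

\begin{theorem}[{\cite[Theorem 1]{GK}}]\label{thm:ex}
For every \(N\ge1\) one can find a codimension three Banach submanifold \(\mathbf M\subset\Vect(S^2)\) and a smooth map \(\Phi\) of \(\mathbf M\) onto \(\R_+^N\) with the following property. Put \(\varphi=\Phi_1+\dots+\Phi_N\). Let \(V\), \(\tilde V\) be moderately equivalent three-parameter unfoldings of \(v_0,\tilde v_0\in\mathbf M\), both transverse to \(\mathbf M\). Then
\begin{enumerate}
\item[(a)] \(\varphi(v_0)=\varphi(\tilde v_0)\);
\item[(b)] \(\Phi(v_0)=\Phi(\tilde v_0)\) whenever \(\varphi(v_0)\notin\mathbb Q\);
\item[(c)] \(|\Phi_k(v_0)-\Phi_k(\tilde v_0)|\le2/q\) for all \(k\) whenever \(\varphi(v_0)=p/q\) in lowest terms.
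\end{enumerate}
\end{theorem}

\subsection{The polycycle and the class \(\bTH_N\)}
Let \(\gamma\) consist of two saddles \(L\) and \(M\), a separatrix loop \(l\) of \(L\), and two connections \(LM\) and \(ML\). Its complement has three components: the \emph{tear} bounded by \(l\), the \emph{heart} bounded by \(LM\) and \(ML\), and the \emph{exterior}. The polycycle \(\gamma\) is called \emph{tears of the heart} if the two free separatrices of \(M\) lie in the heart. An exterior orbit close to \(\gamma\) then passes by \(L\), \(M\) and again \(L\) on each turn. Let \(\lambda\), \(\mu\) be the characteristic numbers of \(L\), \(M\), and put \(\Lambda_i=\lambda\), \(\Lambda_e=\lambda^2\mu\).

\begin{definition}
A field with such a polycycle belongs to \(\bTH_N\) if
\begin{itemize}
\item its singular points are hyperbolic, its only saddle connections are the edges of \(\gamma\), and \(\Lambda_i<1<\Lambda_e\);
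\item exactly one separatrix \(i\) winds onto \(l\) inside the tear in negative time, and exactly \(N\) separatrices \(e_1,\dots,e_N\) wind onto \(\gamma\) from the exterior;
\item \(e_1\) is singled out among the \(e_k\) by a fixed rule that is invariant under orbital topological equivalence.
\end{itemize}
\end{definition}

This is the class of~\cite{GK}, without a normalization at infinity that we do not need. We prove (a)--(c) on the whole class, for any rule.

To get a specific manifold, we fix the rule by a tag, as in~\cite[Sec.~2.2]{GK2}: \(e_1\) is the only \(e_k\) for which the other unstable separatrix of the same saddle tends to a cycle. We also require that no separatrix tend to a non-hyperbolic cycle, since the disappearance of such a cycle may create new connections. Denote the resulting class by \(\bTH_N^\circ\).

\subsection{Rectifying charts on a cross-section}
Take a short cross-section \(\Gamma\) through a point \(O\in l\), with a smooth chart \(x\) that vanishes at \(O\) and is positive in the exterior. We order the points of \(\Gamma\) by \(x\). The Poincar\'e map \(\Delta_e\) along \(\gamma\) acts on the side \(x>0\), and the Poincar\'e map \(\Delta_i\) along \(l\) acts on the side \(x<0\). To treat both sides together, we write
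\[
(\Delta,\Lambda)=(\Delta_e,\Lambda_e)\ \text{ for }x>0,\qquad
(\Delta,\Lambda)=(\Delta_i^{-1},\Lambda_i^{-1})\ \text{ for }x<0.
\]
Thus \(\Lambda>1\) on each side.

\begin{lemma}\label{lem:chart}
For \(P\ne O\) close to \(O\), the limit
\begin{equation}\label{eq:xi}
\xi(P)=\lim_{j\to\infty}\bigl(\ln(-\ln|x(\Delta^jP)|)-j\ln\Lambda\bigr)
\end{equation}
exists. It satisfies \(\xi\circ\Delta=\xi+\ln\Lambda\), and \(\xi=\ln(-\ln|x|)+o(1)\) as \(x\to0\).
\end{lemma}

The proof is in Section~\ref{sec:iter}. Conversely, the last two properties imply~\eqref{eq:xi}, so the restrictions of \(\xi\) to the two sides are the charts \(\xi_e\), \(\xi_i\) of~\cite{GK}.

\subsection{The invariant}\label{sec:inv}
Choose, close to \(O\), consecutive points \(E_1>\dots>E_{N+1}\) of the set \((e_1\cup\dots\cup e_N)\cap\Gamma\), with \(E_1\in e_1\). Then \(E_{N+1}=\Delta_e(E_1)\). Define
\begin{equation}\label{eq:Phi}
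\Phi_k=\frac{\xi(E_{k+1})-\xi(E_k)}{-\ln\Lambda_i},\qquad\text{so that}\qquad
\varphi=\sum_{k=1}^N\Phi_k=\frac{\ln\Lambda_e}{-\ln\Lambda_i}.
\end{equation}
These numbers depend on the vector field alone. Indeed, another choice of \(E_1\) adds the same multiple of \(\ln\Lambda_e\) to all \(\xi(E_k)\). Changing the chart, or moving to another cross-section along the flow, changes \(\ln|x|\) by \(O(1)\), which does not affect~\eqref{eq:xi}.

Call a three-parameter unfolding \emph{transverse} if the splittings of the three edges of \(\gamma\), defined in Section~\ref{sec:unf}, form a smooth chart on its base.

\begin{theorem}\label{thm:main}
Let \(\Phi\) be given by~\eqref{eq:Phi}.
\begin{enumerate}
\item Conclusions \textup{(a)--(c)} hold for any two moderately equivalent transverse unfoldings of fields of class \(\bTH_N\).
\item The class \(\bTH_N^\circ\) is a Banach submanifold of codimension three, locally defined by the vanishing of the three splittings. On it, \(\Phi\) is a \(C^1\) map onto \(\R_+^N\).
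\end{enumerate}
\end{theorem}

Theorem~\ref{thm:ex} follows with \(\mathbf M=\bTH_N^\circ\). Part~(1) is what the proof in~\cite{GK} establishes, and Sections~\ref{sec:proof} and~\ref{sec:asym} replace that proof. The properties in part~(2) are asserted in~\cite{GK} without a separate argument. For completeness we verify them in Section~\ref{sec:manifold}, which is not used in the proof of part~(1).

\section{Proof of invariance modulo the estimates}\label{sec:proof}
\subsection{Unfolding the polycycle}\label{sec:unf}
Let \(\Gamma_1=\Gamma\), \(\Gamma_2\), \(\Gamma_3\) be cross-sections to \(l\), \(LM\), \(ML\), with charts \(x_1=x\), \(x_2\), \(x_3\). The point \(\gamma\cap\Gamma_j\) has two continuations: \(S_j(\alpha)\) on a stable separatrix and \(U_j(\alpha)\) on an unstable one. The \emph{splittings} are
\[
\sigma_j=x_j(S_j)-x_j(U_j).
\]
Other cross-sections and charts multiply them by non-vanishing factors.

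In a transverse unfolding, \(\mathcal E=\{\sigma_2=\sigma_3=0\}\) is a curve parametrized by \(\eps=\sigma_1\). We work on its half \(\mathcal E_+=\{\eps>0\}\), and write \(S=S_1\), \(U=U_1\). On \(\mathcal E_+\) the heart is intact, and exterior orbits enter the tear through the gap between \(U(\eps)\) and \(S(\eps)\).

\subsection{Numbers of turns}
Fix a point \(I\in i\cap\Gamma\) close to \(O\). For small \(\eps>0\) and \(k=1,\dots,N+1\), put
\begin{align*}
m_k(\eps)&=\#\bigl(\text{orbit of }E_k(\eps)\ \cap\ [S(\eps),E_k(\eps))\bigr),\\
n(\eps)&=\#\bigl(\text{orbit of }I(\eps)\ \cap\ (I(\eps),U(\eps)]\bigr),
\end{align*}
where the intervals are taken in \(\Gamma\). These are the numbers of turns that the separatrices make before they fall into the gap. The following estimate is proved in Section~\ref{sec:last}.

\begin{lemma}\label{lem:turns}
Let \((P,m)\) be one of the pairs \((E_k,m_k(\eps))\) or \((I,n(\eps))\). As \(\eps\to0+\),
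\[
\xi(P)+m\ln\Lambda-o(1)\le\ln(-\ln\eps)\le\xi(P)+(m+1)\ln\Lambda+o(1).
\]
\end{lemma}

The proof of invariance has two steps. We first express \(\varphi\) and \(\Phi\) through the functions \(n\) and \(m_k\), and then show that an equivalence preserves these functions.

\subsection{Recovering the invariant}
Put
\[
a_k=\frac{\xi(E_k)-\xi(I)}{-\ln\Lambda_i},\qquad
b_k=\liminf_{\eps\to0+}\bigl(n(\eps)+1-\varphi\,m_k(\eps)\bigr).
\]
Note that \(\Phi_k=a_{k+1}-a_k\).

\begin{corollary}\label{cor:recover}
We have \(\varphi=\lim_{\eps\to0+}n(\eps)/m_1(\eps)\). If \(\varphi\) is irrational, then \(a_k=b_k\). If \(\varphi=p/q\) in lowest terms, then \(a_k\in[b_k-1/q,\,b_k]\).
\end{corollary}

\begin{proof}
Use \(\tau=(\ln(-\ln\eps)-\xi(I))/(-\ln\Lambda_i)\) as the parameter. Lemma~\ref{lem:turns} says that, as \(\tau\to+\infty\),
\begin{align}
n-o(1)&\le\tau\le n+1+o(1),\label{eq:n}\\
a_k+\varphi m_k-o(1)&\le\tau\le a_k+\varphi(m_k+1)+o(1).\label{eq:m}
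\end{align}
Hence \(n/m_1\to\varphi\) and \(a_k\le b_k\).

The group \(\Z+\varphi\Z\) is dense for irrational \(\varphi\), and equals \(\frac1q\Z\) for \(\varphi=p/q\). So it remains to show that \(b_k\le c\) for each element \(c>a_k\) of this group. Write \(c=a_k+2\eta\). Large multiples of \(\varphi\) come arbitrarily close to integers, so there are integers \(n',m'\to+\infty\) with \(n'-\varphi m'\to c\). Take
\[
\tau=n'-\eta=a_k+\varphi m'+\eta+o(1).
\]
For large \(n'\), \eqref{eq:n} gives \(n<n'\), and~\eqref{eq:m} gives \(m_k+1>m'\). These numbers are integers, so \(n+1-\varphi m_k\le n'-\varphi m'\). The right hand side tends to \(c\).
\end{proof}

\subsection{Induced maps of cross-sections}
Let \(H=(h,H_\alpha)\) be a moderate equivalence between \(V\) and \(\tilde V\). A tilde marks the objects related to \(\tilde V\).

\begin{lemma}\label{lem:induced}
Let \(O\) be a non-singular point on a separatrix of \(v_0\), and let \(\Gamma\), \(\tilde\Gamma\) be cross-sections through \(O\) and \(H_0(O)\). If the open arc \(\Gamma\) is short enough, then for small \(\alpha\) there are continuous injective maps \(g_\alpha\colon\Gamma\to\tilde\Gamma\) such that
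\begin{enumerate}
\item[(i)] \(g_\alpha(P)\) lies on the orbit of \(H_\alpha(P)\);
\item[(ii)] if \(P\in\Gamma\) lies on a separatrix of \(v_0\) and \(\tilde P=g_0(P)\), then \(g_\alpha(P(\alpha))=\tilde P(h(\alpha))\) for all sufficiently small \(\alpha\).
\end{enumerate}
For a point of a saddle connection, \textup{(ii)} holds for each of its two continuations.
\end{lemma}

\begin{proof}
Fix a neighborhood \(W\) of \(O\) such that, for small \(\alpha\), every orbit arc of \(v_\alpha\) in \(W\) meets \(\Gamma\) at most once. Let \(B_\alpha\) be the flow box swept out by a fixed piece of \(\tilde\Gamma\) around \(H_0(O)\) under the flow of \(\tilde v_{h(\alpha)}\) for times \(|t|<\theta\). Let \(\pi_\alpha\colon B_\alpha\to\tilde\Gamma\) be the projection along orbits. By continuity of \(H^{-1}\) at \((0,H_0(O))\), we can take the piece and \(\theta\) so small that \(H_\alpha^{-1}(B_\alpha)\subset W\) for small \(\alpha\). By continuity of \(H\) at \((0,O)\), we can then shorten \(\Gamma\) so that \(H_\alpha(\Gamma)\subset B_\alpha\) for small \(\alpha\).

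The map \(g_\alpha=\pi_\alpha\circ H_\alpha\) is continuous and satisfies~(i). If \(g_\alpha(P)=g_\alpha(Q)\), then \(H_\alpha(P)\) and \(H_\alpha(Q)\) are joined by an orbit arc in \(B_\alpha\). Its preimage joins \(P\) to \(Q\) in \(W\), so \(P=Q\).

For (ii), let \(K_\alpha\) be the closed separatrix arc from the saddle to \(P(\alpha)\). Since \(H\) is continuous at each point of the compact set \(\{0\}\times K_0\), the separatrix arc \(H_\alpha(K_\alpha)\) tends to \(H_0(K_0)\) in the Hausdorff metric, and the endpoints converge too. In particular, it starts at the continuation of the saddle of \(H_0(K_0)\). It cannot follow the opposite branch of the invariant manifold, nor run for a fixed positive time beyond the end of the continued arc \(H_0(K_0)\): either would take it a fixed distance away from \(H_0(K_0)\). Hence its endpoint \(H_\alpha(P(\alpha))\) lies on the same passage through \(B_\alpha\) as \(\tilde P(h(\alpha))\), which is~(ii).
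\end{proof}

\subsection{Two equivalent families}
We now prove part~(1) of Theorem~\ref{thm:main}. The homeomorphism \(H_0\) preserves saddles, separatrices and limit sets. Hence it takes each edge of \(\gamma\) to the corresponding edge of \(\tilde\gamma\), \(i\) to \(\tilde\imath\), \(\bigcup e_k\) to \(\bigcup\tilde e_k\), and \(e_1\) to \(\tilde e_1\). Draw \(\tilde\Gamma_j\) through \(H_0(\gamma\cap\Gamma_j)\), and apply Lemma~\ref{lem:induced} to each of the three pairs of cross-sections. The induced maps are injective and take \(S_j(\alpha)\), \(U_j(\alpha)\) to \(\tilde S_j(h(\alpha))\), \(\tilde U_j(h(\alpha))\). So \(\sigma_j(\alpha)=0\) if and only if \(\tilde\sigma_j(h(\alpha))=0\), and \(h(\mathcal E)=\tilde{\mathcal E}\).

Let \(g_\alpha\) be the induced maps on \(\Gamma=\Gamma_1\). They are strictly monotone. Take \(I\) and \(E_1\) close enough to \(O\). By~(i), the points \(\tilde I=g_0(I)\) and \(\tilde E_k=g_0(E_k)\) are then a valid choice of marked points for \(\tilde v_0\). By~(ii), \(g_\alpha\) matches the continuations of the marked points. Since \(I<E_1\) and \(\tilde I<\tilde E_1\), it is increasing, and therefore \(h(\mathcal E_+)=\tilde{\mathcal E}_+\).

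Thus \(g_\eps\) maps \([S(\eps),E_k(\eps))\) and \((I(\eps),U(\eps)]\) bijectively onto the corresponding intervals for \(\tilde v_{h(\eps)}\). By~(i), two points lie on one orbit exactly when their images do. Hence
\[
\tilde m_k(h(\eps))=m_k(\eps),\qquad \tilde n(h(\eps))=n(\eps)
\]
for all small \(\eps>0\). Corollary~\ref{cor:recover} gives \(\tilde\varphi=\varphi\), and so \(\tilde b_k=b_k\). By the same corollary, \(\tilde a_k=a_k\) for irrational \(\varphi\), and \(|\tilde a_k-a_k|\le1/q\) for \(\varphi=p/q\). As \(\Phi_k=a_{k+1}-a_k\), this proves (a), (b) and (c).\qed

\section{Asymptotics of the number of turns}\label{sec:asym}
\subsection{The Poincar\'e map}
Let \(\eps\ge0\) be small. In the exterior case, use the chart \(z=x-x(U(\eps))\) and forward time. In the interior case, use \(z=x(S(\eps))-x\) and backward time. In both cases the gap is \(0\le z\le\eps\), and the orbit of the point \(z=\eps\) tends to \(L\). The first return map \(\Delta_\eps\) is defined for \(\eps<z<\delta\), with some fixed \(\delta>0\). It is continuous in \((z,\eps)\), and \(\Delta_0=\Delta\). Let \(\Lambda(\eps)=\Lambda+O(\eps)\) be the number \(\Lambda\) computed from the saddles of \(v_\eps\).

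The next estimate is well known; we include its short proof.

\begin{lemma}\label{lem:dulac}
Uniformly in \(z\) and \(\eps\), we have \(\ln\Delta_\eps(z)=\Lambda(\eps)\ln(z-\eps)+O(1)\).
\end{lemma}

\begin{proof}
Since the heart is intact, \(\Delta_\eps\) is a composition of passages by saddles and of regular transitions along separatrices. Let \(d\) be the distance to the separatrix on an intermediate cross-section. It equals \(z-\eps\) at the start and \(\Delta_\eps(z)\) at the end. A regular transition changes \(\ln d\) by \(O(1)\). It suffices to show that a passage by a saddle multiplies \(\ln d\) by the characteristic number \(\kappa_0\), up to \(O(1)\). (Time reversal inverts~\(\kappa_0\).)

Write the local stable and unstable manifolds as \(X=\chi(Y)\) and \(Y=\psi(X)\), and put \(u=X-\chi(Y)\), \(s=Y-\psi(X)\). The function \(\dot u=\dot X-\chi'(Y)\dot Y\) vanishes at \(u=0\), and its derivative in \(X\) is \(C^2\). By Hadamard's lemma, \(\dot u/u\) is \(C^2\) in the point and the parameter, and the same holds for \(\dot s/s\). After we divide the field by \(\dot u/u\) and rescale \(u\) and \(s\), it becomes
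\[
\dot u=u,\qquad\dot s=-\kappa(u,s)\,s\qquad\text{on }[0,1]^2,
\]
where \(\kappa\in C^2\), \(\kappa\ge c>0\), and \(\kappa(0,0)=\kappa_0\). The orbit entering at \((u,s)=(e^{-y},1)\) satisfies
\begin{equation}\label{eq:us}
u=e^{t-y},\qquad s\le e^{-ct}.
\end{equation}
It leaves through \(u=1\) at time \(t=y\), with
\[
-\ln s=\int_0^y\kappa\,dt=\kappa_0y+O\Bigl(\int_0^y(u+s)\,dt\Bigr)=\kappa_0y+O(1).\qedhere
\]
\end{proof}

\subsection{Iterates: proof of Lemma~\ref{lem:chart}}\label{sec:iter}
Since \(\Lambda>1\), we can decrease \(\delta<1\) so that \(\Delta_\eps(z)\le z/2\). Given \(z_0\in(\eps,\delta)\), put \(z_{j+1}=\Delta_\eps(z_j)\) as long as \(z_j>\eps\), and let \(y_j=-\ln z_j\). Let \(m\) be the last index with \(z_m\ge\eps\); for \(\eps=0\), put \(m=\infty\).

If \(z_j\ge2\eps\), then \(-\ln(z_j-\eps)=y_j+O(1)\) and \(\eps y_j\le z_jy_j\le1\). So Lemma~\ref{lem:dulac} gives
\begin{equation}\label{eq:step}
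y_{j+1}=\Lambda y_j+O(1)\qquad\text{whenever }z_j\ge2\eps.
\end{equation}
This applies to every \(j<m\), because then \(z_j\ge2z_{j+1}\ge2\eps\). Divide~\eqref{eq:step} by \(\Lambda^{j+1}\) and sum:
\begin{equation}\label{eq:tel}
\bigl|\Lambda^{-j'}y_{j'}-\Lambda^{-j}y_j\bigr|\le C\Lambda^{-j}\qquad\text{for all integers }0\le j\le j'\le m.
\end{equation}
The constant \(C\) depends neither on \(\eps\) nor on \(z_0\).

Take \(\eps=0\) and \(z_0=|x(P)|\). By~\eqref{eq:tel}, the limit \(G(P)=\lim\Lambda^{-j}y_j\) exists, and \(|G(P)-y_0|\le C\). In particular, \(G>0\) near \(O\). Clearly \(G\circ\Delta=\Lambda G\). So \(\xi=\ln G\) is the limit~\eqref{eq:xi} and has both required properties.\qed

\subsection{The last turn: proof of Lemma~\ref{lem:turns}}\label{sec:last}
Now let \(z_0=z(P(\eps))\). The orbit meets \(\Gamma\) monotonically, so its points in \([\eps,z_0)\) are exactly \(z_1,\dots,z_m\). Thus \(m\) is the number of turns in the lemma.

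For each fixed \(j\), continuity gives \(z_j(\eps)\to z_j(0)>0\) as \(\eps\to0\). In particular, \(m\to\infty\). Applying~\eqref{eq:tel} both at \(\eps\) and at \(0\), we get
\[
\limsup_{\eps\to0+}\bigl|\Lambda^{-m}y_m-G(P)\bigr|\le2C\Lambda^{-j}.
\]
As \(j\) is arbitrary,
\begin{equation}\label{eq:ym}
\ln y_m=\xi(P)+m\ln\Lambda+o(1).
\end{equation}

If \(z_m<2\eps\), then \(-\ln\eps<y_m+\ln2\). Otherwise \(z_{m+1}\) is defined and is less than \(\eps\), so \(-\ln\eps<y_{m+1}=\Lambda y_m+O(1)\) by~\eqref{eq:step}. In either case,
\[
y_m\le-\ln\eps\le\Lambda y_m+O(1).
\]
Taking logarithms and using~\eqref{eq:ym} proves the lemma. The proof of part~(1) of Theorem~\ref{thm:main} is complete.\qed

\section{The manifold and the map \(\Phi\)}\label{sec:manifold}
Here we prove part~(2) of Theorem~\ref{thm:main}. The evaluation map \((v,x)\mapsto v(x)\) is \(C^3\), so the field \(v\) itself can serve as the parameter near a given \(v_0\in\bTH_N^\circ\).

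\subsection{The submanifold}
The map \(\sigma=(\sigma_1,\sigma_2,\sigma_3)\) is a submersion, because a transverse bump field on one edge of \(\gamma\) splits that edge at non-zero speed and keeps the other two. We claim that \(\Sigma=\sigma^{-1}(0)\) coincides with \(\bTH_N^\circ\) near \(v_0\).

An orbit in the heart cannot have its limit set in \(\gamma\) unless it tends to \(M\), since orbits that pass near \(M\) there follow a free separatrix. So by Poincar\'e--Bendixson theory, every separatrix of \(v_0\) other than \(i\), the \(e_k\), and the edges of \(\gamma\) tends to a hyperbolic sink, source or cycle. This behavior persists under all small perturbations. The winding of \(i\) and of the \(e_k\) persists on \(\Sigma\), since the proof of Lemma~\ref{lem:dulac} gives \(\Delta(z)\le z/2\) uniformly in \(v\in\Sigma\). Thus \(\Sigma\subset\bTH_N^\circ\).

Conversely, let \(v\in\bTH_N^\circ\) be close to \(v_0\), and let \(\gamma'\) be its polycycle. A saddle other than \(L(v)\) and \(M(v)\) cannot belong to \(\gamma'\). Indeed, if it comes from the tear, both its unstable separatrices tend to attractors; otherwise both its stable separatrices come from repellers. The free separatrices of \(M(v)\) are excluded in the same way. Hence \(\gamma'\) is formed by the six remaining separatrices of \(L(v)\) and \(M(v)\), and contains all the points \(S_j\), \(U_j\). Being a limit set, it meets each \(\Gamma_j\) at most once. Therefore \(\sigma(v)=0\).

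\subsection{Smoothness}
Let \(v\in\Sigma\). Call a \(C^1\) map \(f(y,v)\), defined for large \(y\), \emph{almost linear} if \(f=\Lambda(v)y+r(y,v)\), where the slope \(\Lambda>0\) is \(C^1\), and \(r\), \(yr_y\), \(r_v\) are bounded. By the chain rule, compositions of such maps are almost linear, and the slopes multiply. In the charts \(y=-\ln d\), a regular transition is almost linear with slope~\(1\). We check that a passage by a saddle is almost linear with slope \(\kappa_0\).

In the notation of Lemma~\ref{lem:dulac}, \(f(y,v)\) is the value at \(t=y\) of the solution \(w=-\ln s\) of
\[
\dot w=\kappa(e^{t-y},e^{-w},v),\qquad w(0)=0.
\]
We already know that \(r\) is bounded. For \(\rho=w-\kappa_0t\) we have
\[
\dot\rho_v=-s\kappa_s\,(\rho_v+t\,\partial_v\kappa_0)+O(u+s),
\]
since \(\kappa\in C^2\). By~\eqref{eq:us} and Gronwall's inequality, \(r_v=\rho_v|_{t=y}\) is bounded. In the time variable \(t-y\), a change of \(y\) only moves the initial moment. Using also \(\frac{d}{dt}\ln\kappa=u\kappa_u/\kappa-s\kappa_s\), we get
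\begin{align*}
f_y&=\kappa|_{t=0}\exp\Bigl(-\int_0^ys\kappa_s\,dt\Bigr)\\
&=\kappa|_{t=y/2}\exp\Bigl(-\int_0^{y/2}\frac{u\kappa_u}{\kappa}\,dt-\int_{y/2}^ys\kappa_s\,dt\Bigr).
\end{align*}
By~\eqref{eq:us}, \(r_y=f_y-\kappa_0\) is exponentially small in \(y\), as required.

So \(\Delta_e\) is almost linear with slope \(\Lambda=\Lambda_e(v)\); let \(r\) now denote its remainder. For large \(y_0\), the functions \(G_j(y_0,v)=\Lambda^{-j}y_j\) are greater than \(1\) by~\eqref{eq:tel}, and \(G_{j+1}-G_j=\Lambda^{-j-1}r(\Lambda^jG_j,v)\). Differentiation gives
\[
\|dG_{j+1}-dG_j\|\le C'(j+1)\Lambda^{-j}\bigl(1+\|dG_j\|\bigr).
\]
The coefficients are summable, so the \(dG_j\) are bounded, and then they converge uniformly. Hence \(G\) is \(C^1\) in \((y_0,v)\), and \(\Phi\) is \(C^1\). Moreover, \(\partial G/\partial y_0=\prod_j(1+O(1/y_j))>0\) for large \(y_0\). Thus \(\xi\) is strictly monotone on the exterior side, and all \(\Phi_k\) are positive.

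\subsection{Surjectivity}
We adapt the phase portrait of~\cite[Sec.~2.1]{IKS}. Given positive numbers \(\Phi_1,\dots,\Phi_N\) with sum \(\varphi\), take linear saddles with \(\lambda=1/2\) and \(\mu=2^{2+\varphi}\). Join them by three flow boxes to get a \(C^\infty\) field near a polycycle ``tears of the heart''. End the free separatrices of \(M\) at a source and a sink, and fill the rest of the heart with orbits going from this source to this sink.

By Lemma~\ref{lem:dulac}, there are closed transversals \(C_e\) around \(\gamma\) and \(C_i\) inside \(l\) whose orbits wind onto \(\gamma\) and, in negative time, onto \(l\). As \(\xi\) is continuous and strictly monotone, we can choose points \(E_1>\dots>E_{N+1}=\Delta_e(E_1)\) that satisfy~\eqref{eq:Phi}. Their orbits meet \(C_e\) at \(N\) distinct points.

Fill the disc beyond \(C_e\) with a radial flow from a source. On each of the \(N\) rays leading to these points, insert a Cherry cell. This is a saddle and a sink, placed so that one unstable separatrix tends to the sink and the other continues along the ray. In the first cell, replace the sink by a source surrounded by a hyperbolic attracting cycle. Fill the disc inside \(C_i\) in the same way, with one ordinary cell and with time reversed. The resulting field lies in \(\bTH_N^\circ\) and has the prescribed value of \(\Phi\). It also becomes normalized in the sense of~\cite{GK} if we replace the source of the outer radial flow by a sink inside a hyperbolic repelling cycle.\qed

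\section{Corollaries and remarks}
\subsection{Sparkling connections}
A winding separatrix forms a sparkling connection with \(L\) when \(z_m=\eps\). For such parameter values, \eqref{eq:ym} reads
\[
\ln(-\ln\eps)=\xi(P)+m\ln\Lambda+o(1).
\]
This is the asymptotic formula of~\cite[Lemma~2]{GK}. We did not prove, and did not need, that each large \(m\) corresponds to exactly one such value.

\subsection{One more invariant}
For irrational \(\varphi\), the proof matches the numbers \(a_k\) themselves, and not only their differences. Another choice of \(E_1\) and \(I\) changes \(a_1\) by an element of \(\Z+\varphi\Z\). So the class of \(a_1\) modulo this group is an invariant as well. Up to normalization, this is~\cite[Theorem~1]{IMS}, where it is credited to~\cite{GK}.

\end{document}
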